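# Crossover scales in two-component surface growth at strong coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the 1+1 dimensional single-step growth model with two components and Ising-like coupling $K$, whose crossover scales have so far been estimated by simulation. We prove the following for $K\to\infty$, up to factors $e^{o(K)}$. The domain size grows as $e^{-K}t^{1/2}$ and saturates at $e^{3K}$ at time $e^{8K}$. The mean height lags behind the height set by a single domain wall by $e^{5K/3}t^{1/2}$. This regime ends already at time $e^{22K/3}$, after which the lag is $e^{-2K}t$. The time-averaged height-difference correlation function has roughness exponent 1 at least up to the length $\min\{e^{K/3}t^{1/2},e^{4K}\}$, which is exponentially larger than a domain. Thus growth and ordering do not cross over together. The cause is rare close pairs of domain walls.

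## I. Introduction

When two species are deposited together, the shape and the composition of a film evolve jointly. The shape is described by the width $w\propto t^\beta$ and by the height-difference correlation function $G\propto r^{2\alpha}$, with dynamic exponent $z=\alpha/\beta$. In 1+1 dimensions the Kardar-Parisi-Zhang (KPZ) class has $\alpha=1/2$ and $\beta=1/3$ [1]. The composition is described by the domain size $D\propto t^\psi$.

Following work on the magnetic Eden model [2], Kotrla and Předota introduced the two-component single-step (TCSS) model [3]. Their simulations showed an intermediate regime with $\alpha\simeq1$, $z\simeq2$ and $\beta\simeq\psi\simeq1/2$, followed by KPZ scaling. Kotrla, Slanina and Předota [4] fitted the saturated domain size by $e^{2.91K}$, the saturation time by $e^{7.67K}$ and the crossover time of the width by $e^{8.4K}$. They concluded that the two times are proportional. Drossel and Kardar [5] studied a related model and found $\alpha=1$ up to the correlation length of the composition. In these works the enhanced roughness ends where the ordering ends. We know of no analytic determination of these scales for the TCSS model.

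In this paper we determine them for the domain size and the mean height, and we bound the extent of the $\alpha=1$ regime from below. The surface turns out to have scales of its own, different from those of the domains. We do not prove the asymptotic KPZ exponents.

Section II defines the model and the quantities. Section III contains the results and proofs, Sec. IV a discussion, and Sec. V a summary.

## II. Model and measured quantities

### A. Two-component single-step model

We take variant A of Ref. [4] at zero field, on an infinite substrate with independent unbiased spins. Neighboring heights differ by 1. Initially $h=0$ at even sites and $h=-1$ at odd sites.

A particle deposited at a local minimum $i$ raises the height by 2, to some value $n$. We label it by the *vertex* $(i,n)$ and call $n$ its *layer*. With
$$S=\sigma(i-1,n-1)+\sigma(i,n-2)+\sigma(i+1,n-1),$$
type $\sigma=\pm1$ is deposited at rate $e^{K\sigma S}/(2\cosh K)$. Put $\varepsilon=e^{-2K}$. The total rate is 1 if $|S|=1$ (a *slow* vertex) and $(1-\varepsilon+\varepsilon^2)/\varepsilon$ otherwise (a *fast* vertex).

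The chosen type is independent of the waiting time. We may therefore generate all spins first, layer by layer. We then give each vertex $v$ the weight $\omega_v=E_v/(\text{total rate})$, with independent unit exponentials $E_v$. As in the one-component case [6], the deposition times obey
$$T(i,n)=\omega_{(i,n)}+\max\{T(i-1,n-1),T(i+1,n-1)\},\qquad T(i,0)=0 .$$
So $T$ is the largest weight of a *path* that moves one site left or right in each layer. The *gain* of a path is its weight minus its number of vertices.

### B. Domain walls

Let $\zeta_n$ be the set of bonds with unequal top spins when exactly the layers up to $n$ are filled. Step $n$ updates the sites $i\equiv n \pmod 2$. A vertex is slow exactly when a wall *enters* it, that is, occupies one of its two bonds before the update.

Attach independent uniform variables $U_v$ to the vertices. Say that $v$ has a *mark* if $U_v<q=\varepsilon/(1+\varepsilon)$, and a *birth mark* if $U_v<q'=\varepsilon^3/(1+\varepsilon^3)$. The deposition rule becomes:

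- A single entering wall hops across the site if $v$ is marked, and stays otherwise.
- Two entering walls both hop if $v$ is marked, and annihilate otherwise.
- If no wall enters, a pair is born exactly when $v$ has a birth mark.

This is a probabilistic cellular automaton with memory two (cf. [7]). Each update is reversible for the product measure $\pi$ whose wall density $\rho$ satisfies $[\rho/(1-\rho)]^2=p:=q'/(1-q)\simeq\varepsilon^3$. For every $K$, the stationary domain size on a flat cut is therefore
$$1/\rho=1+e^K\sqrt{e^{4K}-e^{2K}+1}. \tag{1}$$

While it lives, a wall moves *freely*: it hops at marks only. The vertices it enters form a path. If the wall is at $b$ and the site it enters next lies in direction $e=\pm1$, then $Z=b+\varepsilon e/2$ is a martingale. Its increment is $e$ at a mark and $-\varepsilon e$ otherwise.

A birth is *trivial* if the two walls stay in place, meet no other wall, and annihilate two steps later. Walls not born trivially are *proper*. A nontrivial birth needs a second mark within distance 2 or a wall within distance 3.

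### C. Measured quantities

We consider three quantities.

- The lag is $\Delta(t)=t-\langle h(0,t)\rangle$. A path along one wall takes unit mean time per layer, so $\Delta$ measures the additional slowing down. Corrections to the mean height are a standard probe of $\beta$ [8].
- $\bar G(r,t)$ is the average over $0\le t'\le t$ of $G(r,t')=\langle[h(i+r,t')-h(i,t')]^2\rangle$.
- $D(t)$ is the inverse density of walls on the actual surface at time $t$.

We write $X\approx Y$ if $X/Y=e^{o(K)}$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(\varepsilon^A)$ for every $A$. As in [9], $X\prec Y$ means that $X\le\varepsilon^{-\kappa}Y$ w.o.p. for every $\kappa>0$.

All regions below have size polynomial in $1/\varepsilon$, so such statements hold simultaneously at all their points. Exceptional events do not affect expectations, since all our variables have polynomially bounded second moments. We write $\lambda=\varepsilon^{-\kappa}$ with $\kappa$ arbitrarily small, and $C,c$ for constants independent of $\kappa$. Rounding to integers of the right parity is ignored.

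Freedman's martingale inequality [10] gives two facts.

**(F1)** In $k$ steps a free wall moves a distance $\prec1+(\varepsilon k)^{1/2}$, and $|\sum(E_v-1)|\prec k^{1/2}$ along it. Also every $E_v\prec1$.

**(F2)** The number of events that occur in a sequence is $\prec 1+{}$the sum of their conditional probabilities given the past.

In particular, in a region of width $R$ and duration $k$ with at most $M$ walls per layer,
$$\#\{\text{nontrivial births}\}\prec1+\varepsilon^4Rk+\varepsilon^3Mk. \tag{2}$$

## III. Results

### A. Evolution of morphology

Define
$$d_t=\min\{\varepsilon^{5/6}t^{1/2},\varepsilon^{-1}\},\quad \ell_t=d_t/\varepsilon,\quad \tau_t=d_t^2/\varepsilon,\quad D_t=\min\{(\varepsilon t)^{1/2},\varepsilon^{-3/2}\}.$$
Note that $d_t\le\varepsilon^{1/3}D_t$ and $D_t\le\varepsilon^{1/2}\ell_t$.

**Theorem.** *Let $t=e^{aK}$ with fixed $a>10/3$, and let $K\to\infty$.*

*(i) The lag is $\Delta(t)\approx t/d_t$. That is,*
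$$\Delta(t)\approx e^{5K/3}t^{1/2}\quad(a\le22/3),\qquad \Delta(t)\approx e^{-2K}t\quad(a\ge22/3).$$

*(ii) For every fixed $\gamma<1$, uniformly in even $r$ with $2\le r\le\ell_t^{\gamma}$,*
$$\bar G(r,t)\approx r^2,\qquad\text{where }\ \ell_t=\min\{e^{K/3}t^{1/2},e^{4K}\}.$$

*(iii) The domain size is $D(t)\approx D_t=\min\{e^{-K}t^{1/2},e^{3K}\}$.*

The proof also shows that $h\simeq t$, so $t$ is asymptotically twice the number of monolayers.

The following picture guides the proof. A path can switch between two walls at distance $y$ at a cost of order $y$. Their weights differ by this amount after $y^2$ layers, so switching gains $1/y$ per layer. The pair lasts $y^2/\varepsilon$ layers and digs a valley of depth $y/\varepsilon$.

Such pairs have density $y^2/D_t^3+\varepsilon^3y$. The first term comes from coarsening and the second from births. The dominant pairs are the tightest ones whose valleys still cover the surface, and this condition gives $y=d_t$.

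### B. Phase ordering

Fix a small $\nu>0$ and take $\kappa\le\nu/4$. A duration $s$ is *admissible* if $\varepsilon^{-1}\le s\le\varepsilon^{-4+\nu}$. Put $W=W_s=(\varepsilon s)^{1/2}$ and $L=\lambda W$, so that $L\rho\le2\varepsilon^{\nu/4}$.

The *local process* on an interval $\Lambda$ of $L$ bonds has the same initial state and marks as the true process. It updates only sites with both bonds in $\Lambda$.

#### 1. Locality

**Lemma 1.** *For any initial state, w.o.p. the local and true processes have the same walls and spins for $O(s)$ steps, at all points farther than $L/10$ from the ends of $\Lambda$.*

*Proof.* A *discrepancy* is a bond occupied in only one process, its *owner*. Each vertex conserves the parity of the number of walls. Hence one incoming discrepancy gives one outgoing discrepancy. Two give none or two, and in the latter case both move freely.

Discrepancies thus form lines that start at the ends of $\Lambda$. It suffices to show that no line crosses a given interior interval $J$ of length $l=L/20$ while staying inside $J$. The spins then agree too, because the wall history determines their flips.

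A line moves freely except at birth marks and at *meetings*, where the other incoming bond is occupied in both processes. Each exception changes the increment of $Z$ by at most $1+\varepsilon$. If the line has $B$ birth marks and $N$ meetings, a crossing requires
$$l\le O_\prec(W)+(1+\varepsilon)(B+N). \tag{3}$$

By (F2), the number of birth marks within distance 3 of the line is $\prec1+\varepsilon^3s\prec W$. The number of marked meetings is $\prec1+\varepsilon N$.

At an unmarked meeting, two walls of the owner annihilate and the owner changes. Otherwise the owner changes only at birth marks. So there are at most $2A+B+1$ unmarked meetings, where $2A$ is the number of true walls that die on the line.

Apart from $O(1)$ deaths in the first two steps, these walls are of three kinds.

- *Walls present after step 2.* By (F1) they start within $o(l)$ of $J$. Two steps without marks remove all adjacent pairs, so there are at most $(1/2+o(1))l$ of them.
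- *Trivial walls.* These are born next to the line, so their number is $\prec W$.
- *Walls born nontrivially near $J$.* If $s\le s_0=\varepsilon^{-3+\nu}$, even the total number of births there is $o(l)$.

For $s\le s_0$, Eq. (3) thus gives $l\le(1/2+o(1))l$, which is impossible.

For $s>s_0$ we use Lemma 3(a) with duration $s_0$. Its proof needs only the case just treated. It bounds the wall density after time $s_0$ by $O_\prec(\varepsilon^{1-\nu/2})$. By Eq. (2), the third kind then numbers $\prec W+\varepsilon^{\nu/2}l=o(l)$, and the same contradiction follows. ∎

#### 2. Close pairs and the number of walls

For a configuration on $\Lambda$, let $g$ be the smallest gap between walls. Put $V_y=1/g$ if $g\le y$, and $V_y=0$ otherwise. The next proof combines canonical paths [11] with a Feynman-Kac estimate [12].

**Lemma 2.** *Start the local process with $M$ walls. At any later step it has $\prec M+1$ walls. For $1\le y\le L$,*
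$$\sum_{n=1}^kV_y(\zeta_n)\prec(M+1)\,y/\varepsilon+\varepsilon^3Lk. \tag{4}$$

*Proof.* Stationarity of $\pi$ gives
$$\Pr(\zeta_n=\zeta'\mid\zeta_0)\le\pi(\zeta')/\pi(\zeta_0). \tag{5}$$
We have $\pi(\zeta_0)\ge\varepsilon^{2M}/2$, and $\pi(\text{at least }j\text{ walls})\le(L\rho)^j$. This proves the first claim.

Work in $L^2(\pi)$. Let $1-\Pi_i$ be the conditional expectation that resamples the two bonds at site $i$, given their parity and all other bonds. The update at $i$ is the identity on the kernel of $\Pi_i$. Its other eigenvalues are $1-2q$ and $q-q'$, both in $(0,1-2q]$. The operators $P_0,P_1$ of the even and odd steps are therefore positive, and
$$P_j^{-1}\ge1+2q\sum_{i\equiv j}\Pi_i. \tag{6}$$
For two functions $u,v$ define
$$\mathcal E=q\sum_{i\ \rm even}\|\Pi_iu\|^2+q\sum_{i\ \rm odd}\|\Pi_iv\|^2+\|u-v\|^2 .$$

Define a map $\phi$ on configurations with at least two walls. If $g\ge2$, it moves the left wall of the leftmost smallest gap one step to the right. If $g=1$, it removes the leftmost adjacent pair.

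In the first case the shortened gap becomes the unique smallest one, so $\phi$ is injective and preserves the weight $\pi$. In the second case $\phi$ is at most $L$-to-one, with $\pi(\zeta)=p\,\pi(\phi\zeta)$ and $Lp\le1$.

Each move flips the two bonds at one site. At odd sites we replace $u$ by $v$, at the cost of two terms $|u-v|$. This gives
$$\sum_\zeta\pi(\zeta)\,[u(\zeta)-u(\phi\zeta)]^2\le C\mathcal E/\varepsilon .$$
For fixed $g$, the configurations $\phi^j\zeta$ with $g(\zeta)=g$ and $0\le j<g$ are all distinct. By the Cauchy-Schwarz inequality,
$$\sum_{\zeta:\,g(\zeta)=g}\pi(\zeta)\,[u(\zeta)-u(\phi^g\zeta)]^2\le Cg\,\mathcal E/\varepsilon. \tag{7}$$
Also $\sum_{g(\zeta)=g}\pi(\zeta)u(\phi^g\zeta)^2\le Lp\|u\|^2$. Dividing by $g$ and summing over $g\le y$, we find
$$\langle u,V_yu\rangle\le C\varepsilon^3L\ln(ey)\,\|u\|^2+Cy\,\mathcal E/\varepsilon .$$
The same bound holds for $v$.

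Now take $u=P_0^{1/2}f$ and $v=P_1^{1/2}f'$ with $\|f\|=\|f'\|=1$. By Eq. (6), $\mathcal E\le2-2\langle u,v\rangle$. For $\theta=c\varepsilon/y$ with small $c$ we have $0\le e^{\theta V_y}-1\le2\theta V_y$, so
$$\langle v,e^{\theta V_y}u\rangle\le\langle u,v\rangle+\theta\big(\langle u,V_yu\rangle+\langle v,V_yv\rangle\big)\le1+C\theta\varepsilon^3L\ln(ey).$$
This bounds the norm of $P_1^{1/2}e^{\theta V_y}P_0^{1/2}$ and of its adjoint. Multiplying $k$ such operators gives
$$\Big\langle e^{\theta\sum_nV_y(\zeta_n)}\Big\rangle\le\pi(\zeta_0)^{-1/2}e^{Ck\theta\varepsilon^3L\ln(ey)} .$$
The exponential Chebyshev inequality yields Eq. (4). ∎

**Lemma 3.** *(a) For any initial state, at layers $n\ge s$ each interval of length $W$ contains $\prec1$ walls.*

*(b) If the local process starts with at most $\lambda^2$ walls, then at every step $s\le n\le2s$,*
$$\langle V_y(\zeta_n)\rangle\le\lambda^C\big[y/(\varepsilon s)+\varepsilon^3W\big].$$

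*(c) At layers $n\ge2s$, the mean density of gaps of length at most $y\le W$ is $\prec y^2/W^3+\varepsilon^3y$.*

*Proof.* (a) Suppose every interval of length $L$ has at most $M$ walls, and put $M'=\lambda^2M^{1/2}$. If the local process kept more than $M'$ walls for $s$ steps, we would have $V_y\ge1/y$ throughout, with $y=L/M'$. Equation (4) would then give
$$s\prec My^2/\varepsilon+\varepsilon^3Lsy\le s(\lambda^{-2}+\varepsilon^\nu),$$
which is false. So w.o.p. the number of walls drops to $M'$ at some step. By Lemma 2 it is $\prec M'$ at the end.

By Lemma 1, the bound $M$ for the true process improves to $\lambda^3M^{1/2}$. Starting from $M=L$, a fixed number $j$ of rounds, each of length $s/j$, gives $\lambda^6L^{2^{-j}}$. Since $j$ and $\kappa$ are arbitrary, the claim holds at layer $s$. The Markov property extends it to later layers.

(b) Equation (4) gives the bound on average over $n$, so we must remove the average. Let $F(j)=\langle V_y(\zeta_{2j})\rangle$. Up to the order of the parities,
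$$F(j)=\big(P_0^{1/2}H^{j-1}P_0^{1/2}P_1V_y\big)(\zeta_0),\qquad H=P_0^{1/2}P_1P_0^{1/2}.$$
Here $H$ is a positive contraction. So $F$ is analytic for $\mathrm{Re}\,j>1$ and bounded there by $\pi(\zeta_0)^{-1/2}\le e^{\lambda^3}$.

On $I=[s/2,s]$, the function $F$ therefore differs by $O(e^{-\lambda})$ from its Taylor polynomial $Q$ about $3s/4$ of degree $N=2\lambda^3$. Markov's inequality for polynomials states that $\max_I|Q'|\le2N^2\max_I|Q|/|I|$. Hence $|Q|$ is at least half its maximum on a fraction $1/(4N^2)$ of $I$.

It follows that $\max_IF$ is at most $CN^2$ times the average of $F$ over the integers in $I$, plus $O(e^{-\lambda})$. Odd steps are treated with $P_0V_y$ in place of $V_y$.

(c) Start local processes at layer $n-s$. The number of gaps of length at most $y$ in $\Lambda$ is at most $yV_y$ times the number of walls. Now apply (a), (b) and Lemma 1. ∎

#### 3. Supply of walls and pairs

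From now on $\nu=4\kappa$.

**Lemma 4.** *Let $\lambda^2\le y\le1/(\varepsilon\lambda)$. A wall with no other wall within distance $y$ survives $k=y^2/(\varepsilon\lambda^2)$ steps with probability $1-o(1)$. Up to negligible errors, different such walls do so independently.*

*Proof.* By Lemma 1 we may use the local process on the interval of length $y$ centered at the wall. These intervals are disjoint. The wall can die only after a nontrivial birth. The first such birth needs a birth mark near the wall or near another mark. This has probability $O(\varepsilon^3k+\varepsilon^4yk)=o(1)$. ∎

**Lemma 5.** *Let $s$ and $\lambda^4s$ be admissible, $n\ge2\lambda^4s$, $2\le y\le W/\lambda^2$ and $R\ge\lambda^2W$. With probability at least $1-e^{-c\varepsilon^3yR}$, up to a negligible error, an interval of length $R$ at layer $n$ contains a gap of length in $[y/2,y]$ whose neighboring gaps exceed $y$.*

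*Proof.* Start the local process empty, and let $f_k$ be the density of its law at step $k$ with respect to $\pi$. The norm $\|f_k\|^2$ decreases from $1/\pi(\emptyset)$. It stays above $1/\pi(\text{even number of walls})$. The total decrease is thus $O(\varepsilon^3L^2)$.

So there is a $k\in[s/2,s]$, of either prescribed parity, with $\|f_{k-1}\|^2-\|f_{k+1}\|^2\le C\varepsilon^3L^2/s$. By Eq. (6), the pair $f_k,f_{k+1}$ has $\mathcal E\le C\varepsilon^3L^2/s$.

Equation (5) gives $f_k(\emptyset)\ge1/2$. Each two-wall configuration has weight of order $\varepsilon^3$. By Eq. (7), for each $g\le y$ at most $Cg\lambda^2=o(L)$ two-wall configurations with gap $g$ have $f_k<1/4$. Hence, with probability at least $c\varepsilon^3yL$, the state at step $k$ is a single pair of the required size in the middle third of $\Lambda$.

Finally, apply Lemma 3(a) with duration $\lambda^4s$ at layer $n-k$. It shows that at least half of the $R/L$ consecutive intervals of length $L$ are empty. Their local processes are independent, and Lemma 1 applies to each. ∎

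Fix an integer $j\ge2$. For a layer $n$, write $d,\ell,\tau,D$ for $d_n,\ell_n,\tau_n,D_n$, and put $y=d/\lambda^j$. A gap is *good* if its length lies in $[y/\lambda^2,y]$ and both neighboring gaps are at least $y/\lambda^2$.

**Lemma 6.** *Let $n\ge\varepsilon^{-5/3-\nu'}$ with $\nu'>0$ fixed. There is a $C$ independent of $j$ such that the following hold for small $\kappa$.*

*(a) W.o.p. every interval of length $\lambda^CD$ contains a wall that lives from layer $n$ to layer $n+\tau/\lambda^6$.*

*(b) Let $n$ be of order $\varepsilon^{-b}$ with $b$ fixed. At least $\lambda^{-C}n$ layers in $[n/\lambda,n]$ are good, in the following sense. At such a layer, an interval of length $R\ge\lambda^CD$ contains a good gap with probability at least $\lambda^{-C}\min\{1,\lambda^{-2j}R/\ell\}$.*

*Proof.* Let $\rho_m$ be the mean wall density at layer $m$, and suppose $m$ is admissible. By Lemma 1 applied from the substrate, regions separated by $\lambda W_m$ are independent up to negligible errors. By spin-flip symmetry, two spins at this distance differ with probability $1/2-o(1)$. Together with Lemma 3(a), this gives
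$$\rho_m\approx1/W_m. \tag{8}$$

(a) Call a wall *lonely* if no other wall is within $d/\lambda^2$. By Lemma 4 it suffices to find $\lambda$ lonely walls in the interval.

Suppose $n$ is admissible. By Lemma 3(c), walls that are not lonely have density $\prec\varepsilon^{1/2}/D$. By Eq. (8) and Lemma 3(a), an interval of length $D$ then contains a lonely wall with probability at least $\lambda^{-2}$. An interval of length $\lambda^5D$ provides $\lambda^4$ independent trials, which is enough.

For larger $n$, apply Lemma 5 to $\lambda$ disjoint intervals. Take $s=\varepsilon^{-4}\lambda^{-9}$, gap size $W_s/\lambda^2$ and $R=\lambda^8\varepsilon^{-3/2}$.

(b) If $b\ge11/3$, Lemma 5 with $s=\lambda^4\varepsilon^{-3}$ gives the claim at every layer, since $\varepsilon^3y$ is of order $\lambda^{-j}/\ell$.

Let $b<11/3$. Put $s=n/\lambda$, $W=W_s$ and $k=y^2/(\varepsilon\lambda^2)$. Let $\rho_m^*$ be the density of walls having a neighbor within $y$. We show that coarsening forces $\rho^*_m$ to be large on average.

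Consider a wall at $x$ without such a neighbor. The intervals of length $y/2$ centered at $x\pm y/2$ are empty. By Eq. (5) and parity, their local processes are empty again after $k$ steps, except with probability $O(\varepsilon^3y^2)$. The spins at $x\pm y/2$ are then unchanged, so there is still a wall between them. Hence
$$\rho_m-\rho_{m+k}\le\rho_m^*+C\varepsilon^3y^2\rho_m .$$

Sum this in steps of $k$ from about $s$ to about $n$, and average over the starting layer. The last term is negligible, because $\varepsilon^3y^2n/k=\lambda^2\varepsilon^4n\le\varepsilon^{1/4}$. By Eq. (8) the left side sums to at least $\lambda^{-1/4}/W$. So $\rho^*_m$ has average at least $c\lambda^{-13/4}y^2/W^3$ over $[s,n]$.

Since $b<11/3$, the term $\varepsilon^3y$ in Lemma 3(c) is negligible. Gaps shorter than $y/\lambda^2$ therefore have density $\prec\lambda^{-4}y^2/W^3$, and each spoils at most three gaps. The density of good gaps thus has average at least $\lambda^{-4}y^2/W^3$.

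By Lemma 3(c), this density is $\prec y^2/W^3$ at every layer. It must then exceed $\lambda^{-5}y^2/W^3\ge\lambda^{-5-2j}/\ell$ on a fraction at least $\lambda^{-5}$ of the layers.

At such a layer, an interval of length $W$ holds $\prec1$ walls. So it contains a good gap with probability at least $\lambda^{-6-2j}W/\ell$. Taking $R/(\lambda^2W)$ independent intervals proves (b). ∎

#### 4. Average domain size

We prove part (iii). Section III C shows, without using (iii), that $h(0,t)\in[t/2,2t]$ w.o.p.

Over an interval of length $R=3\lambda^CD_t$, the surface stays within $R$ layers of $h(0,t)$. Start just below these layers. Lemma 6(a) provides a wall in the middle third that lives much longer than $R$ steps. By (F1) it crosses the surface inside the interval.

Conversely, any wall on this piece of surface was present nearby at the starting layer, or was born in the next $O(R)$ layers. By Lemma 3(a) and (F2), there are $\prec\lambda^2R/D_t+\varepsilon^3R^2$ such walls, which is at most a fixed power of $\lambda$. Since $\kappa$ is arbitrary, $D(t)\approx D_t$. ∎

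### C. Kinetic roughening

#### 1. Upper bound on the lag

Let $n\ge4\varepsilon^{-5/3}$ and $s=\min\{n/4,\varepsilon^{-11/3}\}$. In this subsection $W,d,\ell,\tau$ are taken at $s$. Then $d\ge1$, $\ell=\varepsilon^{-2/3}W$ and $\tau=\varepsilon^{2/3}s\le\varepsilon^{-3}$.

Consider a box of width $\lambda\ell$ and duration $\tau/\lambda$ near layer $n$. We claim that every path inside it, with net displacement $X$, satisfies
$$\text{gain}+|X|/4\prec\ell. \tag{9}$$
Walls and births are counted in a box enlarged by a constant factor.

*Step 1: close pairs in the box.* Let $V(m)$ be the inverse smallest gap in the box at layer $m$ if that gap is at most $d$, and zero otherwise.

Condition on a layer $s$ steps below the box, where Lemma 3(a) holds. Cover the box by a bounded number of families of disjoint intervals, slightly longer than $W$, whose middle parts overlap. Run the local process in each interval.

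The sums of $V_d$ over the layers of the box are independent within each family. Each sum is $\prec\ell$ by Lemma 2. Each has mean $\prec(\tau/\lambda)(\ell/s+\varepsilon^3W)$ by Lemma 3(b). Lemma 1 and Bernstein's inequality give
$$\sum_mV(m)\prec\ell+\frac{\ell\tau}{W}\Big(\frac\ell s+\varepsilon^3W\Big)\prec\ell. \tag{10}$$
By Eq. (2), the number $N$ of nontrivial births in the box satisfies
$$N\prec1+\varepsilon^4\ell\tau+\varepsilon^3\tau\ell/W\prec1/\varepsilon. \tag{11}$$

*Step 2: removal of small weights.* Set to zero the weights of all vertices not entered by a proper wall. Fast weights are $\prec\varepsilon$. Trivial walls lie next to birth marks, and a square of side $1/\varepsilon$ holds $\prec1$ birth marks. So the weight of any path changes by $\prec1+\varepsilon\tau\prec\ell$.

*Step 3: calm intervals.* Let $\mu$ be another arbitrarily small power of $1/\varepsilon$. An interval of $k$ layers is *calm* if it contains no nontrivial birth and, at its start, proper walls are at least $\mu k^{1/2}$ apart.

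In a calm interval, divide a path into *stretches*. A stretch runs from the first to the last visit to one proper wall before another is visited. By (F1), a stretch contributes $\prec k^{1/2}$ to the left side of Eq. (9). Every layer outside the stretches contributes at most $-3/4$.

Consecutive stretches are separated by at least $\mu k^{1/2}/4$ layers, which outweighs the later stretch. So the whole interval contributes $\prec k^{1/2}$. This bound also holds trivially for $k=1$.

*Step 4: dyadic decomposition.* Cut the box into intervals of dyadic length $k_0\le\max\{1,(d/2\mu)^2\}$, with $k_0$ as large as possible. Repeatedly bisect every interval that is not calm, down to length 1. By Step 3, the left side of Eq. (9) is
$$\prec\mu\tau/d+\sum_{\text{bisected}}k^{1/2}.$$

There are two kinds of bisected intervals.

- A nontrivial birth occurs in the interval or in the preceding $k$ layers. These intervals contribute $O(dN)$ in total.
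- Otherwise, by (F1), two proper walls were within $2\mu k^{1/2}\le d$ of each other throughout the preceding $k$ layers. Then $k^{1/2}\le2\mu\sum V(m)$, summed over those layers. Each layer is used once per dyadic size.

Since $\tau/d=\ell$ and $\mu$ is arbitrary, Eqs. (10) and (11) prove Eq. (9).

Now take an arbitrary path in a window of $\tau/\lambda$ layers. Cut it each time it has moved a distance $\lambda\ell/2$. By Eq. (9), the completed pieces have negative gain, and the last piece has gain $\prec\ell$. The gain per layer is thus $\prec\lambda/d$. The first $4\varepsilon^{-5/3}$ layers contribute $\prec\varepsilon^{-5/3}$. Summing over windows gives
$$T(x,n)-n\prec\varepsilon^{-5/3}+\int_0^n\frac{dm}{d_m}\prec\frac n{d_n}. \tag{12}$$

#### 2. Lower bound on the lag

First we show that a path loses little by following single walls. Let $m\ge\varepsilon^{-5/3-\nu'}$ and $k\le2\tau_m$.

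In each stage of $\tau_m/\lambda^6$ layers, go from $x$ to a wall supplied by Lemma 6(a), follow it, and return. This skips at most $\lambda^CD_m$ layers in total. The path depends only on the spins, so its slow weights fluctuate by $\prec\tau_m^{1/2}=\varepsilon^{1/2}\ell_m$. Hence w.o.p.
$$T(x,m+k)-T(x,m)\ge k-\varepsilon^{1/3}\ell_m. \tag{13}$$

Choose $\nu'\in(0,1/4]$, depending only on $a$, so that $\varepsilon^{-5/3-\nu'}\le\varepsilon^{\nu'}t/d_t$. We give up the first $\varepsilon^{-5/3-\nu'}$ layers and use Eq. (13) on all layers not otherwise treated below. The total loss is $O(\varepsilon^{\nu'}t/d_t)$.

In particular, w.o.p.
$$-C\varepsilon^{\nu'}t/d_t\le t-h(0,t)\prec t/d_t, \tag{14}$$
where the upper bound is Eq. (12). This proves the upper bound in (i).

Next we use close pairs. Put $n=t/4$ and adopt the notation of Lemma 6. Suppose there is a good gap at position $x$ in layer $m$. By Lemma 4, with probability $1-o(1)$ both walls survive $k_1=y^2/(\varepsilon\lambda^6)$ steps. By (F1) they stay within $2y$ of $x$ and do not meet.

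Divide these steps into blocks. In each block, spend $4y$ layers moving to the wall that has the larger weight in the next $(By)^2$ layers, and then follow that wall. The larger of the two independent weights has mean at least $(By)^2+cBy$. For a large constant $B$, the mean gain per block is therefore at least $y$.

Given the spins, these weights are independent between blocks, and their total fluctuates by $\prec k_1^{1/2}\ll k_1/y$. So w.o.p. there is a path from $(x,m)$ to $(x,m+k_1)$ with gain at least
$$\Gamma=ck_1/y=c\lambda^{-j-6}\ell. \tag{15}$$
We call this event a *pair episode* at $(x,m)$.

Apply Lemma 6(b) with $R=\Gamma/8$. At each good layer $m$, there is an episode within distance $R$ of the origin with probability at least $\lambda^{-C_j}$, where $C_j$ depends on $j$. Traveling to it and back loses at most $2R$. So $T(0,\cdot)$ gains at least $\Gamma/2$ between layers $m-R$ and $m+k_1+R$.

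Some residue class modulo $3k_1$ contains at least $c\lambda^{-C}n/k_1$ good layers, and their windows are disjoint. Using Eq. (13) elsewhere, we obtain
$$\langle T(0,n')\rangle-n'\ge\lambda^{-C'}t/d_t\qquad(t/2\le n'\le t),$$
with $C'$ independent of $\kappa$.

Take $n'=t-\lambda^{-C'}t/(4d_t)$. By Eq. (12), $T(0,n')>t$ with probability at least $\lambda^{-C'-1}$. On this event $h(0,t)<n'$. Together with Eq. (14), this gives $\Delta(t)\ge\lambda^{-2C'-2}t/d_t$, which proves (i). ∎

#### 3. Height-difference correlation function

The bound $G\le r^2$ is the single-step constraint. For the lower bound, we show that a nearly flat surface would be slowed by pair episodes more than Eq. (12) allows.

Put $R=\lambda^{2j}\ell$. Call the surface *flat* if $|h(x)-h(0)|\le\Gamma/8$ for all $|x|\le R$. By Lemma 6(b), the expected number of layers $m\in[n/\lambda,n]$ having an episode at some $|x|\le R$ is at least $c\lambda^{-2C}n$. Here $C$ does not depend on $j$.

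For such an $m$, put
$$t_1=T(0,m-\Gamma/4),\qquad t_2=T(0,m+k_1+\Gamma/4).$$
Flatness at $t_1$ implies $T(x,m)>t_1$. Flatness at $t_2$ implies $T(x,m+k_1)\le t_2$. If both hold, then $t_2-t_1\ge k_1+\Gamma$. So $T(0,\cdot)$ gains at least $\Gamma/2$ across this window.

By Eqs. (12) and (13), this can happen $\prec n/(d\Gamma)$ times in each residue class modulo $3k_1$. In total it happens for $\prec k_1n/(d\Gamma)\prec\lambda^{-j}n$ layers.

Choose $j>2C+1$. Then, for an expected number at least $c\lambda^{-2C}n$ of layers $m'$, the surface is not flat at time $T(0,m')$.

Heights never decrease, and Eq. (13) bounds how fast they increase. So a height difference exceeding $\Gamma/8$ stays above $\Gamma/16$ for a time $\Gamma/32$. Keep a maximal subset of the layers $m'$ with spacing at least $\Gamma$. By Eqs. (13) and (12), the corresponding time intervals are disjoint and lie in $[0,t]$. Thus
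$$\max_{|x|\le R}|h(x)-h(0)|\ge\Gamma/16$$
during an expected fraction at least $c\lambda^{-2C}$ of the time $[0,t]$.

For even $r\le\Gamma/64$, cover $[-R,R]$ by $O(R/r)$ consecutive intervals of length $r$. The Cauchy-Schwarz inequality and translation invariance give
$$\bar G(r,t)\ge c\lambda^{-2C}(\Gamma/R)^2r^2 .$$
The ratios $\Gamma/R$ and $\Gamma/\ell$ are fixed powers of $\lambda$, and $\kappa$ is arbitrary. This proves (ii). ∎

## IV. Discussion

The exponents 3 and 8 in (iii) are close to the fitted values 2.91 and 7.67 of Ref. [4]. The law $\psi=1/2$ is that of the kinetic Ising chain [13], which Ref. [4] used as an analogy. Here it is proved for the actual surface.

Parts (i) and (ii) account for the intermediate regime. For $10/3<a<22/3$, the lag and the length $\ell_t$ both grow as $t^{1/2}$, and $\alpha=1$ below $\ell_t$. The width itself obeys $t^{1/2}$ bounds with different prefactors. Up to factors $e^{o(K)}$, Eq. (14) gives $w\le e^{5K/3}t^{1/2}$. Since $G\le4w^2$, the root-mean-square width over $[0,t]$ is at least $e^{K/3}t^{1/2}$.

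Two features differ from the picture of Refs. [3,4].

- The $\alpha=1$ regime extends beyond the domain size. The ratio $\ell_t/D_t$ is $e^{4K/3}$ in the intermediate regime and $e^K$ after saturation.
- For $22/3<a<8$, the lag is already linear in time while the domains are still growing. Pairs supplied by births have taken over before births affect the number of walls.

Both effects come from the slow motion of the walls, so they need not occur in the model of Ref. [5]. The two crossover times differ by a factor $e^{2K/3}$. This is below 4 for the couplings $K<2$ at which a crossover was seen in Ref. [4], so those data could hardly separate them.

It is known that two nearby slow bonds reduce the current of an exclusion process more than one does [14,15]. It is also known that rare regions control polymers in columnar disorder [16]. In the TCSS model the defects move, annihilate and are born, and this selects the distance $d_t$.

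Our proof has three limitations. It concerns $K\to\infty$ with $t$ exponential in $K$. It bounds the extent of the $\alpha=1$ regime only from below. It establishes the crossover time $e^{22K/3}$ for the mean height, not for the width.

The following extension to the width is heuristic. If ordinary KPZ roughening holds above the scales $\ell_t$ and $\tau_t$, then $w\sim\ell_t(t/\tau_t)^{1/3}$. This gives $w\sim e^{7K/9}t^{1/2}$ in the intermediate regime and $w\sim e^{2K}t^{1/3}$ afterwards. The two laws meet at $t=e^{22K/3}$.

## V. Conclusion

We have determined the strong-coupling scales of ordering and of mean growth in the TCSS model. Domains grow as $e^{-K}t^{1/2}$ until time $e^{8K}$. The mean height leaves its $t^{1/2}$ regime earlier, at time $e^{22K/3}$. At late times the roughness exponent is 1 at least up to the length $e^{4K}$, although the domains have size $e^{3K}$. The scales of the surface are set by rare close pairs of walls. Proving KPZ scaling beyond these scales remains open.

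## References

1. M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).
2. M. Ausloos, N. Vandewalle, and R. Cloots, Europhys. Lett. **24**, 629 (1993).
3. M. Kotrla and M. Předota, *Interplay between kinetic roughening and phase ordering*, arXiv:cond-mat/9706034.
4. M. Kotrla, F. Slanina, and M. Předota, *Scaling in the two-component surface growth*, arXiv:cond-mat/9805142.
5. B. Drossel and M. Kardar, arXiv:cond-mat/0002032 and arXiv:cond-mat/0307579.
6. H. Rost, Z. Wahrsch. Verw. Gebiete **58**, 41 (1981).
7. J. Casse and I. Marcovici, arXiv:1710.05490.
8. J. Krug and P. Meakin, J. Phys. A **23**, L987 (1990).
9. L. Erdős, A. Knowles, and H.-T. Yau, Ann. Henri Poincaré **14**, 1837 (2013).
10. D. A. Freedman, Ann. Probab. **3**, 100 (1975).
11. P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).
12. C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, Berlin, 1999).
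13. R. J. Glauber, J. Math. Phys. **4**, 294 (1963).
14. T. Chou and G. Lakatos, arXiv:cond-mat/0310682.
15. J. Szavits-Nossan, arXiv:1305.0376.
16. J. Krug and T. Halpin-Healy, J. Phys. I France **3**, 2179 (1993).
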